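\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\def\qed{\ifhmode\unskip\nobreak\hfill$\Box$\medskip\fi\ifmmode\eqno{\Box}\fi}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\bF{{\mathbf F}}

\begin{document}

\title{Short proofs for $2$-cancellative hypergraphs and codes
\footnote{{\it Keywords:} cancellative hypergraphs, cover-free families, perfect hashing.
\hfill\break\indent{\it Mathematics Subject Classifications:} 05D05, 11T06.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set system is $2$-{\bf cancellative} if $A\cup B\cup C\neq A\cup B\cup D$ for any four
distinct members. F\"uredi proved that such a system on $n$ points has fewer than
$9\sqrt n\,(5/4)^n$ members, and that in the $2k$-uniform case the maximum size is
$\Theta(n^k)$. We give short proofs of both results, with the same constants in the uniform
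case and with $4$ in place of $9$. The upper bounds follow from a rule that recovers a member
from one of any two sets whose union it is. The lower bound follows by counting roots of
polynomials in one variable.
\end{abstract}

\section{Introduction, definitions}

Suppose that a receiver knows $t$ codewords and sees their superposition with one further
codeword. The code is cancellative if this is always enough to identify the last word.
In terms of sets, a family $\cF$ of subsets of $[n]:=\{1,\dots,n\}$ is
$t$-{\bf cancellative} if
$$C\,\Delta\, D\not\subseteq A_1\cup\dots\cup A_t$$
for all distinct $A_1,\dots,A_t,C,D\in\cF$, where $\Delta$ denotes symmetric difference.
We write $c(n,t)$ for the maximum size of such a family, and $c_r(n,t)$ for the maximum when
all members have $r$ elements. Throughout, $n$ and $k$ are positive integers and $\bF_q$ is the
field with $q$ elements.

We reprove the two main results of F\"uredi~\cite{F}, the exponential bound on $c(n,2)$ and
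the estimates giving $c_{2k}(n,2)=\Theta(n^k)$. The statements and their history are in
Sections~\ref{s:codes} and~\ref{s:unif}, and the proofs are in
Sections~\ref{s:up}--\ref{s:low}. The only outside result used is the prime number theorem,
which supplies a field of the right size.

\section{Cancellative and cover-free codes}\label{s:codes}

K\"orner and Sinaimeri~\cite{KS} showed that $\limsup \frac1n\log_2c(n,2)$ lies between $0.11$
and $0.42$. F\"uredi~\cite[Theorem 2.1]{F} lowered the upper bound to
$\log_2(5/4)=0.3219\dots$ by proving $c(n,2)<9\sqrt n\,(5/4)^n$.

\begin{thm}\label{th:code}\quad
$c(n,2)\leq 4\sqrt n\left(\dfrac54\right)^n$.
\end{thm}

The proof is given in Section~\ref{s:nonunif}. Its model is the argument of Erd\H os, Frankl
and F\"uredi~\cite{EFF} for $2$-{\em cover-free} families, where no member lies in the union of
two others. If a member of such a family is cut in two, then one of the parts is an
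{\em own} subset, contained in no other member, and it remains to count own subsets.
In a $2$-cancellative family both parts may lie in other members. We show that one of the parts
nevertheless determines the member, so that the same count applies.

\section{Uniform families and perfect hashing}\label{s:unif}

The next two theorems are also due to F\"uredi~\cite[Theorems 5.1 and 9.2]{F}.\footnote{The
arXiv version of March 2011 misprints the lower bound with $k^k$ in the denominator. For $k=2$
that would contradict Theorem~\ref{th:up}. The construction given there yields $(2k)^k$, and
the result is quoted in this form in~\cite{LSZ}.}

\begin{thm}\label{th:up}\quad For all $n$ and $k$,
$$c_{2k}(n,2)\leq \binom nk\Big/\binom{2k-1}{k}.$$
\end{thm}

\begin{thm}\label{th:low}\quad For fixed $k$ and $n\to\infty$,
$$c_{2k}(n,2)\geq \frac{n^k}{(2k)^k}-o(n^k).$$
\end{thm}

F\"uredi obtained Theorem~\ref{th:up} from a case analysis of walks in an auxiliary graph on the
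$k$-sets. He deduced the bound for codes by padding the odd layers and summing over all layers.
Liu, Shangguan and Zhang~\cite{LSZ} extended Theorem~\ref{th:up} to larger even $t$ by a double
count of pairs of $k$-sets, combined with a theorem of Kleitman. The uniqueness step in our
Lemma~\ref{le:decode} is, for uniform families, the key claim of~\cite[Section 3.2]{LSZ};
the same configuration appears in \cite{F} and~\cite{ST}. What we add is the map $\varphi$ of
that lemma. It makes the graph and the double count unnecessary, and it treats members of all
sizes at once.

For Theorem~\ref{th:low} we keep F\"uredi's hypergraph, the graphs of the polynomials of degree
less than $k$ over a $2k$-set $S\subset\bF_q$. (Codes of this kind go back to Kautz and
Singleton~\cite{KaSi}.) The difficulty is the choice of $S$. In~\cite{F} it is made through the
independence of certain polynomials, which rests on the nonvanishing of determinants of
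symmetric functions. F\"uredi remarks that any three of his edges are distinct in some
coordinate, that is, they form a {\em perfect hash family}. Such families with these parameters
were first found by Blackburn and Wild~\cite{BW}, and Guo, Li, Shangguan, Tamo and
Wootters~\cite{GLSTW} obtained them from polynomials by means of intersection matrices and tree
packings. We prove the hashing property by a direct count, with no matrices, and read off
cancellativity from it. Counting bad evaluation sets through short certificates is an idea
familiar from list decoding~\cite{FKS,GST}.

The order of magnitude $n^k$, with an unspecified constant, also follows from the random sparse
hypergraphs of Shangguan and Tamo~\cite{ST}, who likewise derive $2$-cancellativity from a
condition on three edges. Using conflict-free matchings, Liu, Shangguan and Zhang~\cite{LSZ}
showed that Theorem~\ref{th:up} is asymptotically sharp for fixed $k$. We do not reprove this
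later result.

\section{A decoding lemma, the bound for uniform families}\label{s:up}

\begin{lemma}\label{le:decode}\quad
Let $\cF$ be $2$-cancellative, $|\cF|\geq4$. To each subset $X$ of a member of $\cF$ one can
assign a member $\varphi(X)\supseteq X$ in such a way that
$$X\cup Y=F\in\cF\quad\Longrightarrow\quad \varphi(X)=F\ \text{ or }\ \varphi(Y)=F.$$
\end{lemma}

\noindent{\em Proof.}\quad
Say that $X$ {\em points to} $F\in\cF$ if $X\subseteq F$ and $F\setminus X$ lies in a member other
than $F$. No set points to two distinct members $C$ and $D$. For otherwise there are members
$A\neq C$ and $B\neq D$ with $C\setminus D\subseteq A$ and $D\setminus C\subseteq B$. Neither
$C\setminus D$ meets $D$ nor $D\setminus C$ meets $C$, so $C\,\Delta\,D$ is covered by the members of
$\{A,B\}\setminus\{C,D\}$. As $|\cF|\geq4$, these can be extended to exactly two members other than
$C$ and $D$, a contradiction.

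Let $\varphi(X)$ be the member to which $X$ points or, if there is none, any member containing
$X$. If $X\cup Y=F$ and $\varphi(Y)\neq F$, then $F\setminus X\subseteq\varphi(Y)$ shows that $X$
points to $F$. \qed

A member $F$ of size $2k-1$ or $2k$ has exactly $\binom{2k-1}{k}$ unordered partitions into two
(possibly empty) parts of size at most $k$. Different partitions have no part in common, so the
lemma gives
\begin{equation}\label{eq:count}
 \varphi(X)=F\ \text{ for at least }\ \binom{2k-1}{k}\ \text{ sets $X$ of size
 $k$ or $|F|-k$.}
\end{equation}

\noindent{\em Proof of Theorem~\ref{th:up}.}\quad
Let $\cF$ be $2k$-uniform and $2$-cancellative. If $|\cF|\geq4$, then by (\ref{eq:count}) each
member is the image of at least $\binom{2k-1}{k}$ of the $\binom nk$ sets of size $k$, and we
are done. Smaller families obey the bound trivially, since it equals $2$ for $n=2k$ and is at
least $3$ for $n>2k$. \qed

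\section{Codes, the proof of Theorem~\ref{th:code}}\label{s:nonunif}

Let $\cF$ be $2$-cancellative on $[n]$; we may assume $|\cF|\geq4$. Give each $X\subseteq[n]$ the
weight $4^{-|X|}$, so that the total weight is $(5/4)^n$. By (\ref{eq:count}), for a nonempty
member $F$ and $k=\lceil|F|/2\rceil$ the weight of $\varphi^{-1}(F)$ is at least
$$a_k:=\binom{2k-1}{k}4^{-k}\geq\frac1{4\sqrt k}\geq\frac1{4\sqrt n}.$$
The first inequality holds because $a_1=\frac14$ and
$a_{k+1}/a_k=\frac{2k+1}{2k+2}\geq\sqrt{\frac k{k+1}}$. If $\emptyset\in\cF$, then the lemma gives
$\varphi(\emptyset)=\emptyset$, so this preimage has weight $1$. The preimages are disjoint, hence
$|\cF|/(4\sqrt n)\leq(5/4)^n$. \qed

\section{The lower bound, the proof of Theorem~\ref{th:low}}\label{s:low}

\subsection{Separating three polynomials}

Let $\cP$ be the set of the $q^k$ polynomials over $\bF_q$ of degree less than $k$.

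\begin{lemma}\label{le:sep}\quad
If $q\geq2(32k^2)^k$, then there is a $2k$-set $S\subset\bF_q$ such that any three distinct
polynomials of $\cP$ take three distinct values at some point of $S$.
\end{lemma}

\noindent{\em Proof.}\quad
Three distinct polynomials $a,c,d\in\cP$ take distinct values at $s$ unless $s$ is a root of the
nonzero polynomial
$$uv(u-v),\qquad\text{where }\ u=(c-a)/\lambda,\quad v=(d-a)/\lambda,$$
and $\lambda$ is the leading coefficient of $c-a$. Since $u$ is monic, there are at most
$(1+q+\dots+q^{k-1})\,q^k<2q^{2k-1}$ such products. Each has fewer than $3k$ roots, so it vanishes
on fewer than $2^{3k}$ subsets of $\bF_q$. Thus the number of $2k$-sets on which some product
vanishes is less than
$$2\cdot8^k\,q^{2k-1}\leq\Big(\frac q{2k}\Big)^{2k}\leq\binom q{2k}.$$
Any other $2k$-set will do. \qed

\subsection{The construction}

Let $q$ be the largest prime with $2kq\leq n$. By the prime number theorem
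$q=(1-o(1))\,n/(2k)$, so for large $n$ we can take $S$ from Lemma~\ref{le:sep}. On the $2kq$
vertices of $S\times\bF_q$ consider the $2k$-sets
$$F(p):=\{(s,p(s)):s\in S\},\qquad p\in\cP.$$
These $q^k=(1-o(1))\,n^k/(2k)^k$ sets are distinct, as two polynomials of $\cP$ agree at fewer
than $k$ points.

Given distinct $a,b,c,d\in\cP$, choose $s\in S$ with $a(s),c(s),d(s)$ distinct. The two vertices
$(s,c(s))$ and $(s,d(s))$ belong to $F(c)\,\Delta\,F(d)$. The edge $F(a)$ contains neither of them,
and $F(b)$ contains at most one. So the family is $2$-cancellative. \qed

\section{A remark on larger $t$}

Both arguments also give short proofs of the known extensions mentioned in
Section~\ref{s:unif}.

Let $g\geq2$ and let $\cF$ be $(2g-2)$-cancellative with $|\cF|\geq2g$. Say now that
$X\subseteq F$ points to $F$ if $F\setminus X$ is covered by at most $g-1$ members other than $F$.
As before, no set points to two members, and we define $\varphi$ in the same way. If
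$F=X_1\cup\dots\cup X_g$ and $\varphi(X_i)\neq F$ for all $i\geq2$, then $X_1$ points to $F$. So
$\varphi(X_i)=F$ for some $i$. When $\cF$ is $gk$-uniform, averaging over the partitions of $F$ into
$k$-sets shows that at least $\frac1g\binom{gk}k$ of its $k$-subsets are mapped to $F$. This gives
the upper bound $|\cF|\leq\binom nk/\binom{gk-1}{k-1}$ of~\cite{LSZ}.

Next fix $t\geq3$, put $h=(t-1)k$, and fix $m\geq h$. Up to a scalar factor there are fewer than
$2q^{h-1}$ products $\prod_{i<j}(p_i-p_j)$ of distinct $p_1,\dots,p_t\in\cP$, because we may take
$p_t=0$ and $p_1$ monic. Their degrees are bounded, so only $O(q^{m-1})$ of the $m$-subsets of
$\bF_q$ contain $h$ roots of one product. For large $q$ there is therefore an $m$-set in which any
$t$ distinct polynomials of $\cP$ take $t$ distinct values at $m-h+1$ or more points. This is
\cite[Theorem 1.3]{GLSTW}, and the case $m=h$ is the existence theorem of~\cite{BW}.

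\section{Conclusion, problems}

Our proofs leave the base $5/4$ unchanged. Most of the weight in Section~\ref{s:nonunif} is carried
by sets of size about $n/5$, far from the range of fixed $k$ in which Theorem~\ref{th:up} is known
to be asymptotically sharp. Can the base be lowered? A more modest problem is to remove the factor
$\sqrt n$ from Theorem~\ref{th:code}.

\small
\begin{thebibliography}{99}

\bibitem{BW} S. R. Blackburn and P. R. Wild, Optimal linear perfect hash families,
{\em J. Combin. Theory Ser. A} {\bf 83} (1998), 233--250.

\bibitem{EFF} P. Erd\H os, P. Frankl and Z. F\"uredi, Families of finite sets in which no set is
covered by the union of two others, {\em J. Combin. Theory Ser. A} {\bf 33} (1982), 158--166.

\bibitem{FKS} A. Ferber, M. Kwan and L. Sauermann, List-decodability with large radius for
Reed--Solomon codes, arXiv:2012.10584.

\bibitem{F} Z. F\"uredi, $2$-cancellative hypergraphs and codes, {\em Combin. Probab. Comput.}
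{\bf 21} (2012), 159--177. Theorem numbers refer to arXiv:1103.1934.

\bibitem{GST} E. Goldberg, C. Shangguan and I. Tamo, List-decoding and list-recovery of
Reed--Solomon codes beyond the Johnson radius for any rate, arXiv:2105.14754.

\bibitem{GLSTW} Z. Guo, R. Li, C. Shangguan, I. Tamo and M. Wootters, Improved list-decodability
and list-recoverability of Reed--Solomon codes via tree packings, arXiv:2011.04453.

\bibitem{KaSi} W. H. Kautz and R. C. Singleton, Nonrandom binary superimposed codes,
{\em IEEE Trans. Inform. Theory} {\bf 10} (1964), 363--377.

\bibitem{KS} J. K\"orner and B. Sinaimeri, On cancellative set families,
{\em Combin. Probab. Comput.} {\bf 16} (2007), 767--773.

\bibitem{LSZ} M. Liu, C. Shangguan and C. Zhang, Extremal problems for cancellative and locally
thin hypergraphs, arXiv:2609.08858. An earlier version is part of arXiv:2411.07908.

\bibitem{ST} C. Shangguan and I. Tamo, New Tur\'an exponents for two extremal hypergraph problems,
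arXiv:2004.03099.

\end{thebibliography}

\end{document}
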